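\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\rev}{\mathit{rev}}

\begin{document}

\title{All-Pairs Minimum Cuts of Directed Planar Graphs in $O(n^2)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the minimum $st$-cut (or maximum $st$-flow) values for all pairs of vertices of a directed planar graph in $O(n^2)$ time. The algorithm is deterministic and allows arbitrary non-negative real capacities. The bound is optimal, and improves on the $O(n^2\log^3 n)$ algorithm of \L\k{a}cki, Nussbaum, Sankowski and Wulff-Nilsen. In the same time we build a structure that lists the arcs of a minimum $st$-cut, for any $s$ and $t$, in constant time per arc. This previously took $O(n^{8/3}\log^{2/3}n)$ preprocessing time.
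\end{abstract}

\section{Introduction}

Let $G$ be a directed graph on $n$ vertices with non-negative arc capacities. An \emph{$st$-cut} is a set of vertices that contains $s$ and not $t$. Its \emph{capacity} is the sum of the capacities of the arcs that leave it. The smallest such capacity, $\lambda(s,t)$, is also the value of a maximum flow from $s$ to $t$. The \emph{global} min cut problem asks for the smallest entry of the matrix $\lambda$, and the \emph{all-pairs} problem asks for the whole matrix. In directed planar graphs, Mozes, Nikolaev, Nussbaum and Weimann~\cite{MNNW18} find the smallest entry in $O(n\log\log n)$ time, and Borradaile and Klein~\cite{BK09} find any one entry in $O(n\log n)$ time. We show how to find the whole matrix in constant time per entry.

By planar duality, this is the same as finding, for every ordered pair of faces of a directed plane graph, the length of a shortest cycle that has the first face on its left and the second on its right.

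\paragraph{Undirected planar graphs.}
In an undirected graph $\lambda$ has at most $n-1$ distinct entries and is represented by a Gomory--Hu tree~\cite{GH61}. For planar graphs this tree can be built in near-linear time, after which values are returned in constant time and cuts in time proportional to their size~\cite{BSW15}.

\paragraph{Directed planar graphs.}
No such tree exists in the directed case. A directed planar graph can have $\Theta(n^2)$ distinct min cut values, and the cuts can have $\Theta(n^3)$ arcs in total~\cite{LNSW12}. Arikati, Chaudhuri and Zaroliagis~\cite{ACZ98} solved the all-pairs problem in $O(n^2)$ time for graphs of bounded treewidth, but their bound for planar graphs is $O(n^3\log n)$ in the worst case. \L\k{a}cki, Nussbaum, Sankowski and Wulff-Nilsen~\cite{LNSW12} compute one row of $\lambda$ in $O(n\log^3n)$ time, and hence all of it in $O(n^2\log^3n)$ time. In contrast, all-pairs \emph{distances} in planar graphs have been computable in $O(n^2)$ time since 1987~\cite{F87}.

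The gap is polynomial if we want the cuts themselves. Applied to every source, the structures of~\cite{LNSW12} list the arc set $C$ of a min cut in $O(|C|\log\log n)$ time after $O(n^{5/2}\log^{3/2}n)$ preprocessing, or in $O(|C|)$ time after $O(n^{8/3}\log^{2/3}n)$ preprocessing. For polynomially bounded integer capacities and any $r\le n$, the oracle of Karczmarz~\cite{K24} takes $\tilde O(nr)$ time to build and $\tilde O(n^{3/2}/r^{3/4})$ time per query, plus $\tilde O(|C|)$ time to list the cut.

\paragraph{Our results and techniques.}
We close both gaps.

\begin{theorem}\label{thm:main}
Given a directed planar graph with $n$ vertices and non-negative real capacities, all values $\lambda(s,t)$ can be computed deterministically in $O(n^2)$ time. After this computation, given $s$ and $t$, the set $C$ of arcs of positive capacity that leave a minimum $st$-cut can be listed in $O(1+|C|)$ time.
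\end{theorem}

The algorithm does not work row by row, and it never computes a flow. It recurses on \emph{pairs} of pieces of a separator decomposition, one containing the source and the other the sink. For each pair it keeps a summary of the part of the dual graph that lies between the two pieces. There are $O(n^2/r^2)$ pairs of pieces of size $r$, and their boundaries have size $k=O(\sqrt r)$. If a summary can be updated in $O(k^3\log k)$ time, then the total is $O(n^2\sum_r r^{-1/2}\log r)$, where $r$ ranges over the powers of two. This series converges.

For distances, such summaries are just distance matrices. They have been used for tuples of pieces by Charalampopoulos, Mozes and Tebeka~\cite{CMT19}. For directed cuts a distance matrix is not enough. The region between two pieces is an annulus, and a dual cycle is an $st$-cut only if it winds around this annulus exactly once and in the right direction. The cycle may spiral many times on its way across and unwind on its way back. In an undirected graph only the parity of the winding number matters, which leads to small summaries for terminals on few faces~\cite{KR20}. In a directed graph it seems that we need a distance matrix for every winding number.

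Our main observation is that eleven winding numbers suffice. Every annulus has a \emph{twist} $J$, which does not depend on $s$ and $t$, such that minimum cuts cross it with winding number $J\pm5$ in one direction and $-J\pm5$ in the other. Moreover, when annuli are glued together, the twist of the result can be found from their summaries alone, although these omit almost all winding numbers.

We do not improve the time for a single cut, and we do not settle the question of~\cite{LNSW12} whether constant query time is possible after subquadratic preprocessing.

\paragraph{Vertex capacities.}
In Section~\ref{sec:vertex} we obtain the same $O(n^2)$ bound for all values when the vertices have capacities as well. This covers all-pairs vertex connectivity.

\section{Preliminaries}\label{sec:pre}

This section fixes notation and states three lemmas that are variants of known results. Their proofs are in Section~\ref{sec:proofs}.

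\paragraph{Basic concepts.}
We regard $G$ as a simple plane graph with vertex set $V$, in which each \emph{edge} consists of two opposite \emph{arcs}. Missing arcs get capacity zero, and we add edges of capacity zero to make $G$ connected. We replace each vertex of degree more than three by a path whose arcs have a capacity larger than the sum of all input capacities, and let one vertex of the path represent it. The graph still has $O(n)$ vertices, and its degrees are at most three.

We add an infinitesimal $\varepsilon$ to every capacity, by computing with lexicographically ordered pairs. The algorithm only forms and compares rational linear combinations of capacities. It therefore behaves as it would for a sufficiently small real $\varepsilon>0$, and in the proofs all capacities are positive reals.

Let $X\subseteq V$. An edge is \emph{inside} $X$ if both its ends are in $X$, and \emph{leaves} $X$ if exactly one is. We call $X$ \emph{connected} if it induces a connected subgraph. The \emph{holes} of a connected set $X$ are the vertex sets of the components of $G-X$. The complement of a hole is connected. A face \emph{touches} $X$ if a vertex of $X$ lies on its boundary. It is a \emph{portal} of $X$ if it touches both $X$ and $V\setminus X$, or equivalently, if it is incident to an edge that leaves $X$.

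The vertices of the dual graph $G^*$ are the faces of $G$. Each arc $uv$ of $G$ has a dual arc that crosses it with $u$ on the left, and whose length is the capacity of $uv$. We write $\ell(R)$ for the length of a dual walk $R$ and $\rev(R)$ for its reverse. \emph{Paths} and \emph{cycles} are simple, and a path may consist of a single vertex. The subpath of $R$ from $x$ to $y$ is $R[x,y]$, and a dot in place of $x$ or $y$ stands for the corresponding end of $R$.

\paragraph{A decomposition into connected pieces.}
We use a recursive $r$-division in the style of Frederickson~\cite{F87}, except that it partitions the vertices into connected sets.

\begin{lemma}\label{lem:decomp}
In $O(n^2)$ time we can compute a binary tree of connected sets, called \emph{pieces}, of depth $O(\log n)$. The root is $V$, the leaves are the single vertices, and the two children of a piece partition it. Each piece has a \emph{rank}, which is a power of two, such that:
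\begin{enumerate}
\item The leaves are the pieces of rank $1$, and no piece has a larger rank than its parent.
\item A piece of rank $r$, and each of its children, is left by $O(\sqrt r)$ edges.
\item There are $O(n/r)$ pieces of rank at least $r$.
\end{enumerate}
\end{lemma}

For each non-leaf piece we choose one edge that joins its two children. The chosen edges form a spanning tree $T$ of $G$. Every piece induces a subtree of $T$ and is left by $O(\log n)$ edges of $T$.

\paragraph{Rings and winding numbers.}
A \emph{ring} is a triple $(P,Q,\gamma)$, where $P$ and $Q$ are disjoint connected sets and $\gamma$ is a path of $G$ from $P$ to $Q$ with no internal vertex in $P\cup Q$. Its \emph{middle} is the set $V\setminus(P\cup Q)$. A dual walk is \emph{in the ring} if it crosses no edge inside $P$ or inside $Q$. The portals of the ring are those of $P$ and those of $Q$. The ring is \emph{pinched} if some face touches both $P$ and $Q$.

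The \emph{winding number} $w(R)$ of a walk $R$ in the ring is the number of its arcs that are dual to arcs of $\gamma$, minus the number that are dual to arcs of $\rev(\gamma)$. The \emph{value} $\beta$ of the ring is the minimum capacity of a cut that contains $P$ and avoids $Q$. Both sides of such a minimum cut are connected. By the duality of cuts and cycles, every cycle in the ring has winding number $-1$, $0$ or $1$, and $\beta$ is the length of a shortest cycle with winding number $1$. Hence a closed walk with winding number $j\ge1$ has length at least $j\beta$.

A ring $(P',Q',\gamma')$ is \emph{nested} in $(P,Q,\gamma)$ if $P\subseteq P'$, $Q\subseteq Q'$, and $\gamma$ consists of a path inside $P'$, followed by $\gamma'$, followed by a path inside $Q'$. A walk in the nested ring is then a walk in the outer ring, with the same winding number. The value of the nested ring is at least that of the outer one.

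\paragraph{Parametric lengths.}
For a real number $\mu$, the \emph{$\mu$-length} of a walk $R$ is $\ell(R)-\mu w(R)$. These lengths are a standard tool for planar flows~\cite{MN95,E10}. We use them mainly in the proofs. We call $\mu$ \emph{admissible} for a ring if $0\le\mu<\beta$, and no two paths in the ring with the same ends and different winding numbers have the same $\mu$-length. The second condition excludes only finitely many values.

If $\mu$ is admissible then every cycle in the ring has positive $\mu$-length. So the $\mu$-shortest walks from $x$ to $y$ are paths, and they all have the same length and the same winding number. Also, $\mu$ is admissible for every nested ring.

\begin{lemma}\label{lem:tight}
Let $C$ be a shortest cycle with winding number $1$ in a ring. There is an admissible $\mu$ for which every path contained in $C$ is $\mu$-shortest.
\end{lemma}

\paragraph{Walks with a prescribed label sum.}
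The following is a special case of shortest paths under a context-free constraint~\cite{K77,BJM00}.

\begin{lemma}\label{lem:sums}
Consider a directed graph with $O(K)$ vertices and $O(K^2)$ arcs, where each arc has a non-negative length and an integer label in $[-5,5]$. Let $j$ be an integer with $|j|=O(K)$. In $O(K^3\log K)$ time we can compute, for all $x$ and $y$, the minimum length of an $x$-to-$y$ walk whose labels sum to $j$.
\end{lemma}

\section{The Algorithm}\label{sec:algo}

The algorithm manipulates two kinds of objects. The first is a dense distance graph~\cite{FR06}. A set $X$ in the middle of a ring is \emph{flat} if the winding number of a dual walk that crosses only edges inside $X$ depends only on the ends of the walk, and lies in $\{-1,0,1\}$. The \emph{table} of $X$ gives, for each ordered pair of portals of $X$, the length and the winding number of a shortest such walk, if there is one. A set that $\gamma$ avoids is flat, and all winding numbers in its table are zero. We call this table the \emph{plain} table of the set.

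The second object is the \emph{summary} of a ring. We define it in Section~\ref{sec:twist}. Until then we need only that it includes the value of the ring, and that summaries can be glued.

\begin{lemma}[Gluing]\label{lem:glue}
Let $(P,Q,\gamma)$ be a ring whose middle is partitioned into \emph{blocks}. Call $P$, $Q$ and the blocks the \emph{parts}, and suppose that at most $K$ edges join different parts, where $K\ge2$. Suppose that each block is either
\begin{enumerate}
\item a flat set whose table is given, or
\item the (possibly empty) middle of a nested ring $(P_i,Q_i,\gamma_i)$ whose summary is given, where $P_i$ and $Q_i$ are unions of parts,
\end{enumerate}
and that at most two blocks are of the second kind. Then a summary of $(P,Q,\gamma)$ can be computed in $O(K^3\log K)$ time.
\end{lemma}

\paragraph{Plain tables.}
We compute the decomposition, the tree $T$, and the holes of every piece. With each edge that leaves a piece we store the hole it enters. We then compute the plain tables of all pieces bottom-up. For each piece we run the Floyd--Warshall algorithm on the tables of its children and the duals of the edges between them.

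The plain tables of all holes are computed top-down in the same way. If a piece $A$ has children $A'$ and $U$, then one hole of $A'$ is the union of $U$ and the holes of $A$ adjacent to $U$. The other holes of $A'$ are holes of $A$.

\paragraph{Passages.}
A \emph{passage} of a piece $U$ is a path $\pi$ of $T$ whose two ends are outside $U$ and whose remaining vertices, of which there is at least one, are in $U$. It is determined by its first and last edges, so $U$ has $O(\log^2n)$ passages.

Suppose that both ends of $\pi$ lie in the same hole of $U$. Then $\pi$ extends through this hole to a cycle of $G$. The signed number of times that a walk inside $U$ crosses $\pi$ is determined by the sides of this cycle on which the walk starts and ends. So $U$ is flat with respect to $\pi$, and we call the passage \emph{flat}. Otherwise $\pi$ leads from a hole $H$ to another hole $H'$, and we call it \emph{separating}. It then defines the ring $(H,H',\pi)$. The middle of this ring consists of $U$ and its remaining holes, which we call \emph{side holes}.

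Now let $(P,Q,\gamma)$ be a ring in which $\gamma$ is a path of $T$, and let $U$ be a piece in its middle. Since $U$ induces a subtree of $T$, the path $\gamma$ either avoids $U$ or meets it in exactly one passage. If it avoids $U$, or if the passage is flat, then $U$ is a flat set. If the passage is separating then its ring is nested in $(P,Q,\gamma)$. Indeed, $P$ together with the part of $\gamma$ before $U$ is connected and avoids $U$, so it lies in $H$, and likewise for $Q$ and $H'$. The \emph{block of $U$} is $U$ itself in the flat case, and $U$ with its side holes in the separating case.

We compute, bottom-up, a table for every flat passage and a summary for every separating passage. Let $\pi$ be a passage of $U$.
\begin{itemize}
\item If $U$ is a single vertex then no edge is inside it, so its table is trivial. If $\pi$ is separating we apply Lemma~\ref{lem:glue} with $U$ and its side holes as flat blocks.
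\item If $U$ has children and $\pi$ is flat, then the ends of $\pi$ are connected outside $U$, so neither child has a separating passage contained in $\pi$. We run Floyd--Warshall on the two flat tables, keeping track of winding numbers.
\item If $U$ has children $U_1,U_2$ and $\pi$ is separating, we start from the partition of the middle into $U_1$, $U_2$ and the side holes of $U$. The side holes are flat because $\pi$ avoids them. For each child whose passage is separating, we merge the members of the partition that make up its block. We then apply Lemma~\ref{lem:glue}.
\end{itemize}
In the last case all parts are connected, so each hole of a separating child is a union of members of the initial partition (counting $P$ and $Q$). If both children are separating then their blocks are disjoint. To see this, note that $\pi$ visits both children, so neither lies in a side hole of the other. The side holes of $U_1$ are therefore holes of $U$ that are not adjacent to $U_2$, and vice versa, whereas every hole of $U$ is adjacent to one of the children. Thus the conditions of Lemma~\ref{lem:glue} hold.

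\paragraph{The recursion on pairs.}
Let $A$ and $B$ be disjoint pieces. The \emph{ring of $(A,B)$} is $(\hat A,\hat B,\gamma)$. Here $\hat A$ is the complement of the hole of $A$ that contains $B$, the set $\hat B$ is the complement of the hole of $B$ that contains $A$, and $\gamma$ is the path of $T$ from $A$ to $B$. The set $\hat A$ is connected and avoids $B$, so it is disjoint from $\hat B$.

The ring of $(\{s\},\{t\})$ has value $\lambda(s,t)$. This is because the sink side of a minimum $st$-cut is connected, and so lies in the hole of $\{s\}$ that contains $t$, and similarly for the source side.

We start a recursion from every ordered pair $(A,B)$ of siblings. For such a pair $\gamma$ is a single edge, and the middle consists of those holes of the parent that are adjacent to both $A$ and $B$. They are flat, so Lemma~\ref{lem:glue} yields a summary.

Given a summary for $(A,B)$, we stop if both pieces are single vertices. Otherwise we split the one of larger rank, breaking ties arbitrarily. Say this is $A$; the other case is symmetric. For each child $A'$ of $A$ we compute a summary for $(A',B)$ as follows, and recurse on $(A',B)$.

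Let $U$ be the other child of $A$, and let $H$ be the hole of $A$ that contains $B$. If $U$ is not adjacent to $H$, then the ring of $(A',B)$ is the ring of $(A,B)$. Otherwise its middle consists of the middle of the ring of $(A,B)$, the piece $U$, and the holes of $A$ other than $H$ that are adjacent to $U$. The ring of $(A,B)$ is nested in the new ring, and the new path $\gamma$ avoids the holes just mentioned. The block of $U$ consists of $U$ and possibly some of these holes. It is disjoint from the old middle, which lies in $H$ and hence in the hole of $U$ that contains $B$. We apply Lemma~\ref{lem:glue} to the old middle, the block of $U$, and the remaining holes.

Every pair $(s,t)$ is reached exactly once, from the two children of the smallest piece that contains both vertices. So the algorithm computes all values $\lambda(s,t)$. It remains to define summaries and to prove Lemma~\ref{lem:glue}.

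\subsection{Too many winding numbers, and how to discard them}\label{sec:twist}

By Lemma~\ref{lem:tight}, it would suffice to store the $\mu$-shortest paths between the portals of a ring for all admissible $\mu$. However, as $\mu$ grows, the paths that cross the ring wind more and more, so there are too many of them. The way out is that a cycle that crosses the ring must also come back without meeting itself. This forces the two winding numbers almost to cancel. Both of them grow with $\mu$, so there is essentially one way for them to cancel.

We now make this precise. A \emph{round trip} between two disjoint sets $P$ and $Q$ is a pair of dual paths $(R,R')$. The path $R$ leads from a face that touches $P$ to a face that touches $Q$, and $R'$ leads from a face that touches $Q$ to a face that touches $P$. The two paths are disjoint, except that $R'$ may start where $R$ ends, and may end where $R$ starts.

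\begin{lemma}\label{lem:jordan}
In a ring $(P,Q,\gamma)$, a path between two portals of $P$, or between two portals of $Q$, has winding number $-1$, $0$ or $1$. A round trip $(R,R')$ in the ring satisfies $|w(R)+w(R')|\le1$.
\end{lemma}

This follows from the Jordan curve theorem; see Section~\ref{sec:proofs}. Facts of this kind also underlie the disjoint paths algorithm of Colin de Verdi\`ere and Schrijver~\cite{CS11}.

\begin{lemma}\label{lem:parallel}
Let $\mu$ be admissible for a ring $(P,Q,\gamma)$. If $R$ and $R'$ are $\mu$-shortest paths, each from a portal of $P$ to a portal of $Q$, then $|w(R)-w(R')|\le2$. The same holds for two such paths from $Q$ to $P$.
\end{lemma}

\begin{proof}
If the paths are disjoint then $(R,\rev(R'))$ is a round trip, and Lemma~\ref{lem:jordan} applies. Otherwise, let $x$ be the first vertex of $R$ that lies on $R'$, and let $y$ be the last vertex of $R'$ that lies on $R$. On both paths $x$ comes no later than $y$. The subpaths $R[x,y]$ and $R'[x,y]$ are $\mu$-shortest, so their winding numbers are equal.

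By the choice of $x$, the walk $R[\cdot,x]\circ\rev(R'[\cdot,x])$ is a path between portals of $P$. By Lemma~\ref{lem:jordan}, the winding numbers of the two prefixes differ by at most one. By the choice of $y$, the same is true of $R[y,\cdot]$ and $R'[y,\cdot]$.
\end{proof}

We call an admissible $\mu$ \emph{passable} for a ring if the ring contains a round trip between $P$ and $Q$ that consists of two $\mu$-shortest paths. In a pinched ring every admissible $\mu$ is passable, since both paths can be a single face that touches $P$ and $Q$. Nested rings inherit passability, in the following strong sense.

\begin{lemma}\label{lem:inherit}
Let $(P',Q',\gamma')$ be nested in a ring for which $\mu$ is admissible. If two $\mu$-shortest paths of the outer ring form a round trip between $P'$ and $Q'$, then $\mu$ is passable for $(P',Q',\gamma')$.
\end{lemma}

\begin{proof}
Shorten the first path so that it starts at its last face that touches $P'$, and ends at the first face from there on that touches $Q'$. It now crosses no edge inside $P'$ or $Q'$. So it lies in the nested ring, and is $\mu$-shortest there. Shorten the second path symmetrically. The two subpaths still form a round trip.
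\end{proof}

\paragraph{Summaries.}
Fix a ring $(P,Q,\gamma)$. For a face $x$, let $z(x)=1$ if $x$ touches $Q$, and $z(x)=0$ otherwise. A \emph{summary} of the ring consists of its value $\beta$, an integer $J$ called the \emph{twist}, and a set of \emph{entries}. The twist is zero if the ring is pinched. An entry $(x,y,j,l)$ records the ends, the winding number and the length of some walk in the ring between two portals. There is at most one entry for each triple $(x,y,j)$. We require two properties.
\begin{enumerate}
\item[(S1)] Every entry satisfies $|j-J\cdot(z(y)-z(x))|\le5$.
\item[(S2)] Let $\mu$ be admissible, and let $x,y$ be portals. If both touch $P$, or both touch $Q$, or $\mu$ is passable, then some entry has the ends, the winding number and the length of a $\mu$-shortest $x$-to-$y$ path.
\end{enumerate}
By (S1) there are at most eleven entries for each pair of portals. Property (S2) says nothing about paths across the ring when $\mu$ is not passable.

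\paragraph{The gluing procedure.}
We use the notation of Lemma~\ref{lem:glue}, and write $\beta_i$, $J_i$ and $z_i$ for the data of the nested rings. An edge that joins two different parts is a \emph{seam} edge. A face incident to a seam edge is a \emph{node}. There are at most $2K$ nodes. They include all portals of the ring, of the nested rings, and of the blocks.

\begin{enumerate}
\item \emph{Build a small graph.} The graph $N$ has the nodes as its vertices. Its arcs are the duals of the seam edges, the entries of the given tables, and the entries of the given summaries. Each arc has a length and a winding number, and every walk in $N$ stands for a walk in the ring. Let $p(x)=\sum_iJ_iz_i(x)$. Give an arc from $x$ to $y$ with winding number $j$ the \emph{label} $j-p(y)+p(x)$. Delete all arcs whose labels are outside $[-5,5]$.

\item \emph{Find the twist.} If the ring is pinched, let $J=0$. Otherwise, consider the walks in $N$ in which every prefix has a label sum in $[-10K,10K]$. Let $a(j)$ be the minimum length of such a walk from a portal of $P$ to a portal of $Q$ with winding number $j$. Let $b(j)$ be the minimum length of such a walk from a portal of $Q$ to a portal of $P$ with winding number $-j$. If $a$ or $b$ is infinite everywhere, let $J=\sum_iJ_i$. Otherwise, for a real number $\nu$, let $j_a(\nu)$ be the smallest $j$ that minimizes $a(j)-\nu j$, and let $j_b(\nu)$ be the smallest $j$ that minimizes $b(j)+\nu j$. Let
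\[
J=\min_{\nu\in\mathbb R}\ \max\{j_a(\nu),j_b(\nu)\}.
\]

\item \emph{Compute the entries.} For all portals $x,y$ of the ring and every $j$ allowed by (S1), record the minimum length of an $x$-to-$y$ walk in $N$ with winding number $j$, if there is such a walk.

\item \emph{Compute the value.} Take the minimum of the values $\beta_i$ and of the lengths of the closed walks in $N$ with winding number $1$.
\end{enumerate}

\subsection{Correctness}

Every entry produced by the procedure describes a walk in the ring and satisfies (S1). We have to prove (S2), and that the value is correct. We first show that $N$ contains the paths we need.

\begin{claim}\label{claim:rep}
Let $\mu$ be admissible, and let $R$ be a $\mu$-shortest path in the ring between two nodes. Suppose that $\mu$ is passable for each nested ring $(P_i,Q_i,\gamma_i)$ such that $R$ visits both a face that touches $P_i$ and a face that touches $Q_i$. Then $N$ has a walk of fewer than $2K$ arcs with the same ends, length and winding number as $R$.
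\end{claim}

\begin{proof}
Cut $R$ at every node that it visits. This gives fewer than $2K$ \emph{segments}, each of them $\mu$-shortest. A face that is not a node touches only one part. So a segment is either the dual of one seam edge, or crosses only edges inside one block and joins two portals of that block.

Each segment is matched by an arc created in Step 1, with the same ends, length and winding number. This is clear for a seam edge. In a flat block all walks with the same ends have the same winding number, so the segment is a shortest one, and the table has a matching entry. A segment in the middle of the $i$th nested ring is $\mu$-shortest in that ring. Either its ends both touch $P_i$, or they both touch $Q_i$, or $\mu$ is passable for that ring by assumption. In each case (S2) gives a matching entry.

It remains to check that these arcs are not deleted. Suppose that $J_i\ne0$, so that no face touches both $P_i$ and $Q_i$. Consider a segment that is not in the middle of the $i$th ring. Every edge it crosses has an end in $P_i\cup Q_i$, and the faces on both sides of the edge touch that end. Hence $z_i$ is constant along the segment. It follows that for a seam edge or a flat block the label equals the winding number, which is $-1$, $0$ or $1$. For a segment from $x$ to $y$ in the $i$th ring the label is $j-J_i\cdot(z_i(y)-z_i(x))$, which lies in $[-5,5]$ by (S1).
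\end{proof}

\paragraph{Paths with both ends on one side.}
Let $\mu$ be admissible, and let $R$ be a $\mu$-shortest path between two portals of $P$. The case of $Q$ is symmetric. Both ends of $R$ touch $P_i$. If $R$ visits a face that touches $Q_i$, then cutting $R$ at this face gives a round trip between $P_i$ and $Q_i$. By Lemma~\ref{lem:inherit}, $\mu$ is then passable for the $i$th ring. So Claim~\ref{claim:rep} applies to $R$.

By Lemma~\ref{lem:jordan} we have $|w(R)|\le1$, so (S1) allows this winding number. Step 3 therefore records an entry with the ends and the winding number of $R$, and with length at most $\ell(R)$. The length cannot be smaller, since $R$ is $\mu$-shortest.

\paragraph{Paths across the ring.}
Let $\mu$ be passable, and let $(R,R')$ be a round trip of $\mu$-shortest paths. It is also a round trip between $P_i$ and $Q_i$. So $\mu$ is passable for all the nested rings, and Claim~\ref{claim:rep} applies to every $\mu$-shortest path between nodes. As above, it suffices to show that (S1) allows the winding number of every $\mu$-shortest path across the ring.

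If the ring is pinched, a face that touches both sides is by itself a $\mu$-shortest path in either direction. By Lemma~\ref{lem:parallel}, all the winding numbers in question lie in $[-2,2]$, as required.

Suppose that the ring is not pinched. By Claim~\ref{claim:rep}, the minimum of $a(j)-\mu j$ is the least $\mu$-length of any walk in the ring from a portal of $P$ to a portal of $Q$. So $j_a(\mu)$ is the winding number of a $\mu$-shortest path from $P$ to $Q$. Likewise, $-j_b(\mu)$ is the winding number of a $\mu$-shortest path from $Q$ to $P$. Lemmas~\ref{lem:parallel} and~\ref{lem:jordan} give
\begin{equation}\label{eq:close}
|j_a(\mu)-w(R)|\le2,\qquad |j_b(\mu)+w(R')|\le2,\qquad |w(R)+w(R')|\le1 .
\end{equation}
The function $j_a$ is non-decreasing and $j_b$ is non-increasing. This holds for any functions $a$ and $b$, so it does not matter that $N$ may lack the shortest paths for other values of the parameter. For $\nu\ge\mu$ we have $j_a(\nu)\ge j_a(\mu)$, and for $\nu\le\mu$ we have $j_b(\nu)\ge j_b(\mu)$. Therefore
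\[
\min\{j_a(\mu),j_b(\mu)\}\ \le\ J\ \le\ \max\{j_a(\mu),j_b(\mu)\}.
\]
By~\eqref{eq:close}, both $j_a(\mu)$ and $j_b(\mu)$ are within $3$ of $w(R)$ and within $3$ of $-w(R')$. Hence so is $J$. By Lemma~\ref{lem:parallel} again, every $\mu$-shortest path from $P$ to $Q$ has a winding number within $5$ of $J$. Every $\mu$-shortest path from $Q$ to $P$ has a winding number within $5$ of $-J$. This completes the proof of (S2).

\paragraph{The value.}
Every number considered in Step 4 is at least $\beta$. Let $C$ be a cycle in the ring with winding number $1$ and length $\beta$.

Suppose that $C$ visits at most one node. Then either it is a loop dual to a seam edge, or it crosses only edges inside one block. A loop of this kind has label $1$ and belongs to $N$. In the second case the block is not flat, so it is the middle of a nested ring, and $\beta_i\le\beta$.

Otherwise, cut $C$ at two nodes into two paths, and take $\mu$ from Lemma~\ref{lem:tight}. Suppose that $C$ visits a face $x$ that touches $P_i$ and a face $y$ that touches $Q_i$. If $x=y$ then the $i$th ring is pinched. If $x\ne y$ then the two parts of $C$ between $x$ and $y$ form a round trip of $\mu$-shortest paths. Either way $\mu$ is passable for the $i$th ring. So Claim~\ref{claim:rep} applies to both paths, and $N$ has a closed walk with winding number $1$ and length $\beta$.

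\subsection{Analysis}

We first bound the time for gluing. The graph $N$ has $O(K)$ vertices and $O(K^2)$ arcs. The potential $p$ is $0$ on the portals of $P$ and $\sum_iJ_i$ on the portals of $Q$, because $J_i=0$ whenever a face touches both $P_i$ and $Q_i$. So the label sum and the winding number of a walk between portals differ by $0$ or by $\pm\sum_iJ_i$, according to the sides of its ends.

In Step 2 we compute $a$ and $b$ by two runs of Dijkstra's algorithm on the pairs (node, label sum). This graph has $O(K^2)$ vertices and $O(K^3)$ arcs. Each of $a$ and $b$ has $O(K)$ finite values. The functions $j_a$ and $j_b$ can change only at the $O(K^2)$ values of $\nu$ where two of the corresponding lines meet. We evaluate them at these values and once in each of the remaining intervals, in $O(K)$ time per evaluation.

In all cases $|J-\sum_iJ_i|\le10K$. (If the ring is pinched, so are the nested rings.) Steps 3 and 4 thus ask for a constant number of label sums, each of absolute value $O(K)$. By Lemma~\ref{lem:sums} they take $O(K^3\log K)$ time. This completes the proof of Lemma~\ref{lem:glue}.

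Next we bound the preprocessing. There are $O(n)$ pieces, so all holes are found in $O(n^2)$ time. When we process a piece of rank $r$, every seam edge leaves the piece or one of its children, so $K=O(\sqrt r)$. The plain tables, the passages, and the summaries for pairs of siblings therefore take
\begin{equation}\label{eq:prep}
\sum_r O(n/r)\cdot O(\log^2n)\cdot O(r^{3/2}\log 2r)=O(n^{3/2}\log^3n)
\end{equation}
time, where $r$ ranges over the ranks.

Finally, consider a pair $(A,B)$ of the recursion in which the larger rank is $r$, say that of $A$. In the two gluing steps made for this pair, every seam edge leaves $B$ or a child of $A$. So again $K=O(\sqrt r)$. We pass the first and last edges of $\gamma$ down the recursion. From them, and from the lists of edges that leave these pieces and $A$, we read off in $O(K^2)$ time the relevant holes, the passage, the seam edges, and the parts that contain their ends. The pair thus costs $O(r^{3/2}\log r)$ time.

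The parents of both $A$ and $B$ have rank at least $r$. This holds for siblings, and it is preserved because we always split the piece of larger rank. By Lemma~\ref{lem:decomp} there are $O(n/r)$ pieces whose parent has rank at least $r$. No pair occurs twice, so the recursion takes
\[
\sum_r O(n^2/r^2)\cdot O(r^{3/2}\log r)=O\Big(n^2\sum_{i\ge1} i\,2^{-i/2}\Big)=O(n^2)
\]
time. This proves the first part of Theorem~\ref{thm:main}.

\section{Deferred Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:decomp}}

We use Miller's theorem~\cite{M86} in the following form. Consider a $2$-connected plane graph with $m$ vertices and faces of bounded size, whose faces have non-negative weights that sum to $1$ and are each at most $2/3$. In $O(m)$ time one can find a cycle of $O(\sqrt m)$ edges with weight at most $2/3$ on each side.

\begin{claim}\label{claim:split}
There is a constant $c_0\ge1$ such that the following holds. Let $U$ be a connected set with non-negative vertex weights that sum to $1$ and are each at most $1/10$. In $O(|U|)$ time we can partition $U$ into two connected sets, each of weight at most $4/5$, that are joined by at most $c_0\sqrt{|U|}$ edges.
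\end{claim}

\begin{proof}
If a bridge of $G[U]$ has weight at least $1/5$ on both sides, we cut it. Otherwise, direct each bridge toward its heavier side. Some $2$-edge-connected component $D$ has all its incident bridges directed toward it, and behind each of them lies weight less than $1/5$. The component $D$ is not a single vertex, since $1/10+3/5<1$. As degrees are at most three, $D$ is $2$-connected, and each of its vertices is incident to at most one bridge.

Move the weight behind each bridge to its end in $D$. All weights are now at most $3/10$. The dual of $D$, with every edge subdivided, is $2$-connected and has faces of size at most six. The cycle given by Miller's theorem is dual to a partition of $D$ into two connected sets of weight at most $2/3$. We add the vertices behind each bridge to the set that contains its end.
\end{proof}

Let $k(U)$ be the number of edges that leave $U$. Let $c=225c_0$, and define
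\[
\phi_r(U)=\frac{|U|}{r}+\frac{k(U)}{c\sqrt r}.
\]
We refine the partition $\{V\}$ in phases $r=2^{\lceil\log_2|V|\rceil},\dots,64,32$. In phase $r$, as long as some piece $U$ has $\phi_r(U)>1$, we give it rank $r$ and split it by Claim~\ref{claim:split}. The weight of a vertex is its share of $\phi_r(U)$, where each leaving edge is charged to its end in $U$. Before normalization this share is at most $1/r+3/(c\sqrt r)<1/10$, so the claim applies. After the last phase all pieces have at most $32$ vertices. We split them into single vertices by repeatedly removing a leaf of a spanning tree, and give rank $16$ to the pieces split in this way.

At the start of phase $r$ every piece has $\phi_{2r}\le1$, and hence $\phi_r\le2$. A piece with $\phi_r\le2$ has at most $2r$ vertices. So a split cuts at most $c_0\sqrt{2r}$ edges, and each child $U'$ of $U$ has $\phi_r(U')\le\frac45\phi_r(U)+\frac1{100}$. Four rounds of splitting bring $\phi_r$ from $2$ to below $1$. This gives the depth bound and the first two properties.

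Let $k_r$ be the sum of $k(U)$ over the partition at the end of phase $r$. At the start of the phase, at most $n_r=|V|/r+k_{2r}/(c\sqrt r)$ pieces have $\phi_r>1$. Each causes at most $15$ splits, and each split adds at most $3c_0\sqrt r$ to the sum. Hence
\[
k_r\le k_{2r}+45c_0\sqrt r\,n_r=1.2\,k_{2r}+45c_0|V|/\sqrt r .
\]
Since $1.2<\sqrt2$, induction gives $k_r=O(n/\sqrt r)$. So $n_r=O(n/r)$, and the third property follows. The total time is $O(n\log n)$.

\subsection{Proof of Lemma~\ref{lem:tight}}

Let $R$ be a path contained in $C$, and let $R'$ be any path in the ring with the same ends. Let $d=w(R')-w(R)$ and $e=\ell(R')-\ell(R)$. We need $e\ge\mu d$. Replacing $R$ by $R'$ in $C$ gives a non-empty closed walk with winding number $1+d$ and length $\beta+e$.

If $d\ge0$, this length is at least $(1+d)\beta$, so $e\ge\beta d\ge\mu d$ for all $\mu\le\beta$. If $d<0$, we use that the length is positive. Then $e>-\beta\ge\beta d$, so $e>\mu d$ for all $\mu$ close enough to $\beta$. There are finitely many pairs $R,R'$, so any admissible $\mu$ close enough to $\beta$ will do.

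\subsection{Proof of Lemma~\ref{lem:sums}}

We first reduce the labels to $-1$, $0$ and $1$. Replace each vertex $y$ by copies $y_{-5},\dots,y_5$. An arc from $x$ to $y$ with label $i$ becomes an arc from $x_0$ to $y_i$ with label $0$ and the same length. For $i>0$, add an arc from $y_i$ to $y_{i-1}$ with label $1$, and an arc from $y_{-i}$ to $y_{-i+1}$ with label $-1$, both of length zero. Only $O(K)$ arcs have a non-zero label.

Let $Z(x,y)$ be the minimum length of an $x$-to-$y$ walk with label sum zero in the new graph. Such a walk is empty, or is a single arc with label $0$, or is the concatenation of two shorter such walks, or is a shorter such walk enclosed between two arcs with opposite non-zero labels. These cases give $O(K^3)$ rules for $O(K^2)$ unknowns. Each rule bounds an unknown by a non-negative constant, or by a sum of one or two unknowns. Knuth's generalization of Dijkstra's algorithm~\cite{K77} finds the minimum derivable values in $O(K^3\log K)$ time. It repeatedly fixes the unknown with the smallest tentative value, and applies each rule once all its arguments are fixed.

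Let $E$ be the matrix of lengths of the arcs with label $1$. A walk with label sum $j>0$ can be cut at the first arcs that raise its prefix sum to $1,2,\dots,j$. So the desired matrix is $Z(EZ)^j$ in the $(\min,+)$ product. Repeated squaring computes it in $O(K^3\log K)$ time. The case $j<0$ is symmetric.

\subsection{Proof of Lemma~\ref{lem:jordan}}

Consider a path between two distinct portals of $P$. Join each end, within its face, to a vertex of $P$, and join these two vertices by a path inside $P$. The dual path crosses no edge inside $P$, so we obtain a simple closed curve. For a round trip, join the two ends on the side of $P$ in this way unless they coincide, and do the same on the side of $Q$. This again gives a simple closed curve, unless the round trip consists of a single face, or of an arc and its reverse. In those cases the sum of the winding numbers is zero.

The added portions can meet $\gamma$ only at its two ends. So the quantity to be bounded is the signed number of times that $\gamma$, without its ends, crosses the curve. Consecutive crossings along $\gamma$ have opposite signs, so this number is $-1$, $0$ or $1$.

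\section{Reporting the Cuts}

Every length in a table or a summary is obtained from lengths of dual arcs by a sequence of additions and minimizations. With each such length we keep a pointer to a \emph{record} of the arcs of the corresponding walk that have positive capacity, not counting the added $\varepsilon$. The record of a single such arc is the arc itself, and a walk with no such arc has a null pointer. When two lengths are added and both pointers are non-null, we create a record with these two as its children. If one pointer is null, we reuse the other. This costs constant time per addition, so all records take $O(n^2)$ time and space.

The walk behind $\lambda(s,t)$ is a shortest closed walk with winding number $1$. Since all lengths are positive, it is a cycle, and it is dual to a minimum $st$-cut. This cut does not split any of the paths that replaced vertices of high degree. So its arcs of positive capacity are exactly those of a minimum $st$-cut of the input graph. The record unfolds into a full binary tree with these arcs as its leaves, and we traverse it in $O(1+|C|)$ time. This completes the proof of Theorem~\ref{thm:main}.

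\section{Graphs with Vertex Capacities}\label{sec:vertex}

Suppose that each vertex $v$ also has a capacity $c(v)$, which limits the flow through $v$ unless $v$ is the source or the sink.

\begin{theorem}
In a directed planar graph with arc and vertex capacities, the maximum $st$-flow values for all pairs $s,t$ can be computed in $O(n^2)$ time.
\end{theorem}

\begin{proof}
Kaplan and Nussbaum~\cite{KN11} proved that the maximum $st$-flow value is preserved by the following transformation. Each vertex $v\ne s,t$ is replaced by a cycle with one vertex for each incident arc, in the order of the embedding. The edges of the cycle have capacity $c(v)/2$ in both directions.

We replace \emph{every} vertex in this way. Inside each cycle we put a \emph{center}, joined to all vertices of the cycle. Given a set $\Sigma$ of input vertices, the arcs that leave the centers of $\Sigma$ get a very large capacity, and so do the arcs that enter the other centers. Their reverses get capacity zero. Let $s\in\Sigma$ and $t\notin\Sigma$. A flow from the center of $s$ to the center of $t$ cannot pass through any other center. A minimum cut keeps the cycles of $s$ and $t$ with their centers. So the maximum flow between these two centers has the desired value.

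The underlying plane graph does not depend on $\Sigma$, so we compute the decomposition and the holes once. For each depth $d$, let $\Sigma$ consist of the vertices whose centers are represented in the first child of a piece of depth $d$. We recompute the tables and the passages, and run the recursion only from the pairs (first child, second child) of the pieces of depth $d$. We then do the same with the roles of the children exchanged. This covers every pair $(s,t)$. The preprocessing~\eqref{eq:prep} is repeated $O(\log n)$ times, and each pair of pieces is still handled at most once. The total time is $O(n^{3/2}\log^4n+n^2)=O(n^2)$.
\end{proof}

\end{document}
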